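\documentclass{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{algorithm}[theorem]{Algorithm}
\newtheorem{observation}[theorem]{Observation}

\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\bdry}{\partial}
\newcommand{\hc}{\tilde{c}}
\newcommand{\hd}{\mathcal{H}}
\newcommand{\tri}{\mathcal{T}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{Heegaard diagrams compute the Matveev complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
    Every Heegaard diagram of a 3-manifold gives an upper bound on its Matveev complexity: count the crossings, and ignore those that lie on one chosen region. Cattabriga, Mulazzani and Vesnin conjectured in 2010 that the best such bound is always exact. We prove their conjecture for every compact 3-manifold, orientable or not, whose boundary is empty or connected. It follows that the Gem--Matveev complexity of a closed 3-manifold equals its Matveev complexity.

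    We also show that the hypothesis on the boundary is sharp. For every $m \geq 2$ the conjecture fails for hyperbolic manifolds with $m$ boundary components, by a factor of nearly two when $m$ is large.
\end{abstract}

\maketitle

\section{Introduction}

For more than three decades, the Matveev complexity $c(M)$ has been the standard measure by which compact 3-manifolds are tabulated \cite{matveev90,matveev07}. One of the oldest upper bounds for it comes from Heegaard diagrams. If a diagram of $M$ has $n$ crossings, and $n(R)$ of these lie on the boundary of a single region $R$, then $c(M) \leq n - n(R)$ \cite[Proposition~2.1.8]{matveev07}.

Cattabriga, Mulazzani and Vesnin \cite{cmv10} minimised this bound over all diagrams and all regions, and called the result the \emph{modified Heegaard complexity} $\hc(M)$. They conjectured that $\hc(M)=c(M)$ for every compact connected orientable 3-manifold. For closed manifolds the same bound had been studied earlier in the language of crystallisations, under the name \emph{Gem--Matveev complexity} \cite{casali04,cc06}. Casali, Cristofori and Mulazzani extended $\hc$ to non-orientable manifolds, and proved that the two approaches give the same number in the closed case \cite{ccm12}.

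To our knowledge, the conjecture has so far been confirmed only case by case, by comparing particular diagrams with independently known values of $c$. This was done for catalogues of small manifolds \cite{casali04,cc06}, and for some families of lens spaces \cite{cc15,jrt09}. There are three reasons why it might fail in general:
\begin{enumerate}
    \item \label{en-form}
    the spines that come from diagrams have all of their vertices on one Heegaard surface, whereas a minimal spine need not contain any closed surface;
    \item \label{en-cost}
    the usual way of turning a special spine with $t$ vertices into a diagram produces $3t+3$ crossings, and only those on one region can be discarded;
    \item \label{en-bdry}
    the chosen region faces just one component of $\bdry M$.
\end{enumerate}

Our main result is that (\ref{en-form}) and (\ref{en-cost}) are not obstructions.

\begin{theorem} \label{t-main}
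    Let $M$ be a compact connected 3-manifold, orientable or not, whose boundary is empty or connected. Then $\hc(M)=c(M)$.
\end{theorem}

The starting point is the argument with which Burton rules out internal vertices in minimal ideal triangulations \cite[Theorem~3.5]{burton14-census}, building on Jaco and Rubinstein \cite{jr03}. One joins the unwanted vertex to another vertex by an edge, and crushes a normal surface that encloses this edge. Every tetrahedron around the edge disappears, no matter how many there are. A Heegaard diagram is dual to a triangulation with one such extra vertex, and $n-n(R)$ counts the tetrahedra that avoid the edge dual to $R$.

We run this operation backwards. Starting from any spine, we insert an extra vertex and one edge of very large degree, chosen so that the result is a Heegaard diagram. Every new tetrahedron contains the new edge, and so costs nothing. Section~\ref{s-recognise} gives a local test for being a Heegaard diagram, and Section~\ref{s-inflate} builds a polyhedron that passes this test.

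Combining Theorem~\ref{t-main} with the result of \cite{ccm12} and with the additivity of $c$ \cite{matveev90}, we obtain:

\begin{corollary} \label{c-gem}
    For every closed 3-manifold $M$, the Gem--Matveev complexity, minimised over all crystallisations of $M$, equals $c(M)$. In particular, both it and $\hc$ are additive under connected sums of closed manifolds.
\end{corollary}

Obstruction (\ref{en-bdry}), on the other hand, is real. In Section~\ref{s-bdry} we run the crushing operation forwards, and keep track of the corners of the surviving tetrahedra. This tells us exactly what $\hc$ measures. Call a compact orientable 3-manifold with non-empty boundary \emph{anannular} if it is irreducible and boundary-irreducible, it is not a ball, and all of its incompressible annuli are boundary-parallel. This class includes the orientable finite-volume hyperbolic manifolds with cusps or totally geodesic boundary.

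\begin{theorem} \label{t-formula}
    If $M$ is anannular, then $\hc(M)$ is the least number of tetrahedra in an ideal triangulation of $M$ for which some ideal vertex occupies at least two corners of every tetrahedron.
\end{theorem}

In Section~\ref{s-examples} we use this to settle the rest of the conjecture.

\begin{theorem} \label{t-false}
    Let $m \geq 2$. For every sufficiently large prime $p$ there is a compact orientable hyperbolic 3-manifold $M_p$, with $m$ totally geodesic boundary components, for which
    \[ c(M_p) \leq 6mp \qquad\text{and}\qquad \hc(M_p) \geq (12m-10)\,p-18m. \]
\end{theorem}

The ratio of these bounds tends to $2-5/(3m)>1$. The conjecture therefore holds for all manifolds with $m$ boundary components if and only if $m \leq 1$.

Several ingredients have precedents. Jaco and Rubinstein reverse the crushing of a boundary surface in their theory of \emph{inflations} \cite{jr14}, and we borrow their word, although our construction is different. Polyhedra with two complementary balls, and the surface that separates these balls, are used by Amendola and Martelli to study double covers \cite{am05}. Lemma~\ref{l-special} is Matveev's simplification of spines with some extra bookkeeping. We make no claim about the variant of Gem--Matveev complexity that allows only crystallisations of minimal order.

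\section{Preliminaries} \label{s-prelim}

Sections~\ref{s-prelim-spines} and~\ref{s-prelim-diagrams} recall the two invariants that we compare, and Section~\ref{s-prelim-crush} explains how they are related by crushing.

We work in the piecewise-linear category. Throughout, $M$ is a compact connected 3-manifold. Following \cite{cmv10} we cap off any boundary spheres, which does not change $c(M)$. We write $M^\circ$ for $M$ itself if $\bdry M \neq \emptyset$, and for $M$ with an open ball removed if $M$ is closed.

\subsection{Spines} \label{s-prelim-spines}

The material here is taken from \cite{matveev07}. A compact polyhedron is \emph{almost simple} if the link of each point embeds in the complete graph $K_4$. A point is \emph{non-singular}, a \emph{triple point} or a \emph{true vertex} if its link is a circle, a theta graph or $K_4$ respectively. The polyhedron is \emph{simple} if every point is of one of these three types.

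The triple points and true vertices form the \emph{singular set}. A component of the singular set with no true vertices is a \emph{triple circle}, and a component of the set of non-singular points is a \emph{2-component}. A connected simple polyhedron is \emph{special} if it has a true vertex and all of its 2-components are open discs.

A polyhedron $P$ is a \emph{spine} of $M$ if $M^\circ$ is a regular neighbourhood of $P$. The \emph{complexity} $c(M)$ is the least number of true vertices in an almost simple spine of $M$. We view $M^\circ$ as the mapping cylinder of a map $\pi\colon \bdry M^\circ \to P$, with $P$ at level $0$ and $\bdry M^\circ$ at level $1$. A non-singular point, a triple point and a true vertex have two, three and four preimages respectively, one for each local component of the complement of $P$. We call these preimages the \emph{sides} of the point, and we call the sides of a true vertex its \emph{corners}.

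\begin{defn}
    Let $F$ be a component of $\bdry M^\circ$. An almost simple spine is \emph{$F$-heavy} if every true vertex has at least two corners on $F$.
\end{defn}

If $\bdry M \neq \emptyset$, then special spines are dual to ideal triangulations. True vertices correspond to tetrahedra, corners to corners, and 2-components to edges. If there are $t$ tetrahedra and $E$ edges, then
\begin{equation} \label{eq-euler}
    \chi(M)=E-t.
\end{equation}

\begin{observation} \label{o-form}
    Any almost simple spine can be converted into a spine that is either a graph, or else a union $Q \cup A$, where $Q$ is a simple polyhedron and $A$ is a set of disjoint arcs attached at non-singular points of $Q$. This creates no true vertices or triple circles, except that triple circles may appear when a true vertex is lost. The corners of the surviving true vertices stay on the same boundary components.
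\end{observation}

\begin{proof}
    Collapse the spine as far as possible. Each link then consists of isolated points together with at most one circle, theta graph or $K_4$. The spine is therefore the union of a simple polyhedron $Q$ and a graph. If $Q \neq \emptyset$, then we can slide the ends of the edges of this graph onto distinct non-singular points of $Q$ without changing the regular neighbourhood.
\end{proof}

\subsection{Heegaard diagrams} \label{s-prelim-diagrams}

A \emph{Heegaard diagram} $\hd=(\Sigma,\alpha,\beta)$ of $M$ consists of the following.
\begin{itemize}
    \item A closed connected surface $\Sigma$ that splits $M$ into a handlebody and a compression body. The compression body contains all of $\bdry M$.
    \item A system of disjoint curves $\beta \subset \Sigma$, bounding discs that cut the handlebody into a single ball.
    \item A system of disjoint curves $\alpha \subset \Sigma$, transverse to $\beta$, bounding discs that cut the compression body into $\bdry M \times I$, or into a single ball if $M$ is closed.
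\end{itemize}
The \emph{crossings} of $\hd$ are the points of $\alpha \cap \beta$, and its \emph{regions} are the components of $\Sigma \setminus (\alpha \cup \beta)$. Let $n(\hd)$ be the number of crossings, and let $n(R)$ be the number of distinct crossings in the closure of a region $R$. Then
\[ \hc(M)=\min_{\hd,\,R}\ \bigl(n(\hd)-n(R)\bigr). \]

In the terminology of \cite{ccm12,cmv10}, our diagrams are \emph{reduced}. Those papers also allow redundant curves, but delete them before counting, so the minimum is the same.

\subsection{Crushing a region} \label{s-prelim-crush}

The surface $\Sigma$ and the two systems of discs together form a simple polyhedron, whose true vertices are the crossings. When this polyhedron is special, it is dual to a triangulation with one tetrahedron for each crossing. The ball inside the handlebody is dual to an internal vertex, and each region is dual to an edge that joins this vertex to another. This is the situation of \cite[Theorem~3.5]{burton14-census}.

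For spines, the counterpart of crushing around this edge is to puncture the region. We use this form of the operation, since it applies to every diagram. The following lemma is the bound of \cite{cmv10,matveev07}, with a note on corners added.

\begin{lemma} \label{l-crush}
    Let $R$ be a region of a Heegaard diagram $\hd$ of $M$. Then, for some component $F$ of $\bdry M^\circ$, there is an $F$-heavy almost simple spine of $M$ with at most $n(\hd)-n(R)$ true vertices. In particular, $c(M) \leq \hc(M)$.
\end{lemma}

\begin{proof}
    Let $X$ be the union of $\Sigma$ and the discs. Its complement in $M^\circ$ consists of an open ball $B$ and an open collar of $\bdry M^\circ$. The region $R$ separates $B$ from the collar of some component $F$. Removing an open disc from $R$ merges $B$ with this collar, and leaves a spine of $M$.

    Now collapse the rest of $R$ onto its frontier together with some arcs that avoid the crossings. The crossings on $R$ are no longer true vertices. Every other crossing had two of its four local complementary components in $B$, and these now give corners on $F$.
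\end{proof}

\section{Recognising a Heegaard diagram} \label{s-recognise}

Here we show that the polyhedra arising from Heegaard diagrams can be recognised from a two-colouring of their complements.

Let $X$ be a simple polyhedron in the interior of $M^\circ$. Suppose that cutting $M^\circ$ along $X$ gives a ball, which we colour \emph{black}, and a copy of $\bdry M^\circ \times I$ containing $\bdry M^\circ$, which we colour \emph{white}. Each side of each point of $X$ then has a colour. We call a 2-component \emph{black} or \emph{white} if both of its sides have that colour, and \emph{mixed} otherwise.

\begin{lemma} \label{l-recognise}
    Suppose that:
    \begin{enumerate}
        \item[(a)] every true vertex of $X$ has two black sides and two white sides;
        \item[(b)] every triple point of $X$ has sides of both colours;
        \item[(c)] every black or white 2-component of $X$ is an open disc.
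    \end{enumerate}
    Then $M$ has a Heegaard diagram whose crossings are the true vertices of $X$, and whose regions are the mixed 2-components.
\end{lemma}

\begin{proof}
    Let $\Sigma$ be the closure of the union of the mixed 2-components. Near a triple point there is one sheet of $X$ for each pair of sides. By (b), two of these sheets are mixed, and together they form a disc. The third sheet is attached to this disc along an arc.

    Near a true vertex there are six sheets, again one for each pair of sides. By (a), four of them are mixed, and together they form a disc. Of the other two, one is black and one is white. These are attached on opposite sides of the disc, along arcs that cross once.

    It follows that $\Sigma$ is a closed surface that separates black from white. By (c), the closures of the black 2-components are disjoint embedded discs, whose boundaries form a curve system $\beta \subset \Sigma$. The white 2-components give a curve system $\alpha$ in the same way. The two systems cross precisely at the true vertices.

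    Cutting the black side of $\Sigma$ along the black discs gives a ball. This side is therefore a handlebody, and in particular $\Sigma$ is connected. Cutting the white side along the white discs gives $\bdry M^\circ \times I$, which is capped off to a ball in $M$ if $M$ is closed. Hence $(\Sigma,\alpha,\beta)$ is a Heegaard diagram of $M$.
\end{proof}

\section{Inflating a spine} \label{s-inflate}

In this section we prove a converse to Lemma~\ref{l-crush}.

\begin{theorem} \label{t-inflate}
    Let $P$ be an almost simple spine of $M$ with $t$ true vertices, and let $F$ be a component of $\bdry M^\circ$. Suppose that either (i)~$F=\bdry M^\circ$, or (ii)~$P$ is special and $F$-heavy. Then $\hc(M) \leq t$.
\end{theorem}

Theorem~\ref{t-main} follows at once from Lemma~\ref{l-crush} and case~(i).

Our plan is to choose a disc $D \subset F$, and to wall off the part of the collar that lies over $D$. This part becomes the black ball of Lemma~\ref{l-recognise}, and the wall becomes the region $R$. We may make $\bdry D$ as complicated as we like, since every true vertex that it creates will lie on $R$.

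\subsection{Choosing the disc}

We first put $P$ into the form given by Observation~\ref{o-form}. If $P$ is a graph, then $M$ is a handlebody or the 3-sphere, and it has a diagram with $\alpha=\emptyset$ and no crossings. Assume then that $P=Q \cup A$. In case~(ii) we have $P=Q$.

Let $N$ be a regular neighbourhood of $Q$, with projection $\pi\colon \bdry N \to Q$. Put $F_0=\bdry N$ in case~(i), and $F_0=F$ in case~(ii). Then $F$ is obtained from $F_0$ by adding one tube for each arc of $A$. A \emph{lift} of a point or an edge of $Q$ means a preimage that lies in $F_0$.

Choose a graph $K \subset Q$ that contains the singular set, and that cuts $Q$ into open discs, which we call \emph{cells}. We arrange that each component of $Q$ contains an edge of $K$, that the true vertices are vertices of $K$, and that the only edges ending at true vertices are edges of the singular set. In case~(ii) we take $K$ to be the singular set itself. The lifts of $K$ form a graph $\theta \subset F_0$. This graph cuts $F_0$ into open discs, which we call \emph{faces}, and $\pi$ maps each face homeomorphically onto a cell.

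\begin{algorithm} \label{a-disc}
    To build the disc $D \subset F$:
    \begin{enumerate}
        \item \label{en-vertices}
        Choose two lifts of each singular vertex of $K$, and one lift of each non-singular vertex. Begin a closed set $\Lambda_0 \subset \theta$ by taking a small neighbourhood in $\theta$ of each chosen lift.

        \item \label{en-edges}
        Extend $\Lambda_0$ over each edge $e$ of $K$. The \emph{state} at a point of $e$ is the set of lifts of $e$ that belong to $\Lambda_0$ over that point. Moving along $e$, let the state change finitely many times, by adding or removing one lift at a time. Do this so that the state always has one or two elements, and so that every one-element state occurs along some interval.

        \item \label{en-assign}
        Assign to each end of each arc of $A$ its own component of $\Lambda_0$, lying in the component of $F_0$ to which that end is attached.

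        \item \label{en-spokes}
        Place a \emph{centre} in each face. Join it by disjoint \emph{spokes} to every component of $\Lambda_0$ that meets the boundary of the face, with each spoke ending at an interior point of an interval of $\Lambda_0$.

        \item \label{en-tree}
        Let $G$ be the graph whose nodes are the centres and the components of $\Lambda_0$, and whose edges are the spokes and the arcs of $A$. Choose a spanning tree of $G$ that contains all of $A$. Let $\Lambda \subset F_0$ be the union of $\Lambda_0$ and the spokes in this tree.

        \item \label{en-thicken}
        Let $D_0$ be a thin regular neighbourhood of $\Lambda$ in $F_0$. Slide each end of each arc of $A$ to a point of $\bdry D_0$, on the component of $D_0$ that contains its assigned component of $\Lambda_0$. Obtain $D$ from $D_0$ by adding a band that runs along one half of each tube.
    \end{enumerate}
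\end{algorithm}

All of these choices are made in general position. In particular, the projections of different spokes meet in finitely many points. The curves $\pi(\bdry D_0)$ miss the true vertices, are transverse to the singular set, and have only transverse double points, all at non-singular points of $Q$. The arcs of $A$ end at non-singular points that are not double points. Sliding these arcs changes neither $Q$ nor the fact that $P$ is a spine.

\begin{lemma} \label{l-disc}
    Algorithm~\ref{a-disc} can always be carried out. The set $D_0$ is a disjoint union of discs, and $D$ is a single disc.
\end{lemma}

\begin{proof}
    Step~(\ref{en-vertices}) is possible because $P$ is $F$-heavy. We claim that it gives a state with one or two elements near each end of each edge of $K$.
    \begin{itemize}
        \item At a true vertex, the sides of an incident edge end at three of the four corners. Two corners were chosen, so these three include one or two of them.
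        \item At a triple point, the sides of an incident edge end at two or three of the three sides of that point. Again two were chosen, so these include one or two of them.
        \item At a non-singular point, exactly one side was chosen.
    \end{itemize}

    If an edge has three lifts, then its permitted states and changes of state form a hexagon. If it has two lifts they form a path, and if it has one lift they form a point. Each of these graphs is connected, and so step~(\ref{en-edges}) is possible. In case~(i) every edge has at least two lifts. By changing state often enough we can then create as many components of $\Lambda_0$ as step~(\ref{en-assign}) needs. In case~(ii) that step is empty.

    Next we check that the components of $\Lambda_0$ are trees. An edge of $\theta$ lies entirely in $\Lambda_0$ only if it is the sole lift of its image in $K$, which can happen only in case~(ii). Let $x$ be a vertex of $\theta$ in that case. Then $x$ is a corner of a true vertex, which has a second corner $y$ on $F$. Two of the three edge-ends of the singular set that have a side at $x$ also have a side at $y$. Hence at most one edge-end of $\theta$ at $x$ belongs to a sole lift, and $\Lambda_0$ contains no cycle.

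    Every edge of $\theta$ contains an interval of $\Lambda_0$. The centres of any two adjacent faces are therefore joined by spokes to a common component of $\Lambda_0$. It follows that the nodes of $G$ in each component of $F_0$ are connected by spokes. Since $F$ is connected, $G$ is connected. The arcs of $A$ have pairwise distinct endpoints in $G$, and so they extend to a spanning tree, as step~(\ref{en-tree}) requires.

    Finally, $\Lambda$ is a forest, and the arcs of $A$ join its components in the pattern of a tree. Thus $D_0$ is a disjoint union of discs, and the bands join these into a single disc.
\end{proof}

Colour $D_0$ black, and colour the rest of $\bdry N$ white. By a \emph{piece} we mean a component of the complement in $Q$ of the singular set and $\pi(\bdry D_0)$.

\begin{lemma} \label{l-pieces}
    Every piece whose two sides have the same colour is an open disc.
\end{lemma}

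\begin{proof}
    First let $U$ be a piece that is white on both sides. States are never empty, and so every point of $K$ has a black side. Therefore $U$ lies in a single cell $\sigma$, and is a component of $\sigma \setminus \pi(D_0)$. The part of $D_0$ in any face consists of thin strips along the boundary of that face, together with a neighbourhood of some spokes. Hence every component of $\pi(D_0) \cap \sigma$ reaches the frontier of the open disc $\sigma$. The components of its complement are then simply connected.

    Now let $U$ be a piece that is black on both sides. Let $\Delta \subset Q$ be the set of points with two lifts in $\Lambda$. This set contains no whole edge of $K$, since one-element states occur on every edge. Each component of $\Delta$ is therefore a point, an interval within an edge, or a star about a single vertex of $K$. Because $D_0$ is thin, $U$ lies in a small regular neighbourhood of one such component. Removing the singular set from this neighbourhood leaves a union of discs.

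    It follows that any simple closed curve in $U$ bounds a disc $\delta$ of non-singular points inside this small neighbourhood. Both lifts of $\delta$ have black boundary. The white part of each component of $F_0$ is connected, since it is the complement of disjoint discs. It also contains points that project far from $\Delta$. It therefore cannot meet either lift of $\delta$, and so $\delta \subset U$. Thus $U$ is simply connected.
\end{proof}

\subsection{Building the diagram}

\begin{proof}[Proof of Theorem~\ref{t-inflate}]
    Let $D$ be the disc given by Algorithm~\ref{a-disc}. In the mapping cylinder $M^\circ$, put
    \[ R_0=\bigl(\bdry D \times (0,\tfrac12]\bigr) \cup \bigl(D \times \{\tfrac12\}\bigr) \qquad\text{and}\qquad X=P \cup R_0. \]
    The wall $R_0$ cuts off the ball $D \times (0,\frac12)$ from the collar, and what remains is again a collar of $\bdry M^\circ$. Colour this ball black and the remainder white. This agrees with the colouring of $\bdry N$ above.

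    The curve $\bdry D$ runs exactly twice along each tube. Two sheets of $R_0$ therefore meet along each arc of $A$, and the interior points of these arcs are non-singular points of $X$. It follows that $X$ is simple. We list its singular points, and check conditions (a) and (b) of Lemma~\ref{l-recognise} for each type.
    \begin{itemize}
        \item \emph{True vertices of $Q$.} These have exactly two black sides, by step~(\ref{en-vertices}).

        \item \emph{Triple points of $Q$ that are not on $\pi(\bdry D)$.} The black sides of such a point form a state. There are one or two of them, out of three sides in total.

        \item \emph{Non-singular points of $Q$ that lie once on $\pi(\bdry D)$,} including the ends of the arcs of $A$. These are triple points of $X$. The two sides next to $R_0$ have different colours.

        \item \emph{Double points of $\pi(\bdry D)$ on $Q$.} These are true vertices of $X$. The wall $R_0$ splits each of the two sides of $Q$ into one black part and one white part.

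        \item \emph{Triple points of $Q$ that lie on $\pi(\bdry D)$.} These are true vertices of $X$ at which the state changes. One side of $Q$ is split into a black part and a white part. The other two sides have different colours, since otherwise the state just before or just after the change would have zero or three elements.
    \end{itemize}
    The black and white 2-components of $X$ are the pieces described in Lemma~\ref{l-pieces}, and so condition (c) holds as well.

    Lemma~\ref{l-recognise} now gives a Heegaard diagram $\hd$ of $M$. The wall $R_0$ is connected and mixed, and so it lies in a single region $R$. Every true vertex of $X$ is either a true vertex of $Q$, or else lies in the closure of $R_0$. Therefore $n(\hd)-n(R) \leq t$.
\end{proof}

\section{Manifolds with disconnected boundary} \label{s-bdry}

Here we prove Theorem~\ref{t-formula}, and turn it into a lower bound that can be computed from homology.

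Matveev showed that an almost simple spine of an anannular manifold can be made special without adding true vertices \cite[Theorem~2.2.4]{matveev07}. We need to know that this can be done without moving corners between boundary components, and so we give the proof. As in Burton's analysis of crushing \cite[Lemma~3.3]{burton14-census}, the point is that every disc or annulus that we meet cuts off something trivial.

\begin{lemma} \label{l-special}
    Let $M$ be anannular, and let $F$ be a component of $\bdry M$. If $M$ has an $F$-heavy almost simple spine with $t$ true vertices, then it has an $F$-heavy special spine with at most $t$ true vertices.
\end{lemma}

\begin{proof}
    The manifold $M$ is neither a handlebody nor an $I$-bundle over a closed surface, and so no spine of $M$ is a graph or a closed surface. Among the $F$-heavy spines of the form $Q \cup A$, choose a spine $P$ that lexicographically minimises the numbers of true vertices, triple circles and arcs. Each modification below keeps the corners of the surviving true vertices on the same boundary components, and so preserves $F$-heaviness.

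    Suppose that $P$ has an arc. The disc transverse to this arc cuts off a ball from $M$. Deleting the arc and the part of $P$ in this ball gives a smaller spine of $M$. Therefore $P$ has no arcs, and is simple.

    Suppose next that some 2-component $Z$ is not a disc. Let $\lambda \subset Z$ be a curve parallel to an end of $Z$. Then $\lambda$ is two-sided in $Z$, separates $Z$, and bounds no disc in $Z$. Since $M$ is orientable, the fibres of the mapping cylinder over $\lambda$ form an annulus $\mathcal{A}$. Denote its boundary curves by $\lambda^+$ and $\lambda^-$.

    In each case below we delete either a part of $P$ that contains singular points, or a sheet along some part of the singular set. This destroys a true vertex, or else destroys a triple circle and leaves the rest of the singular set alone. After applying Observation~\ref{o-form}, we contradict the choice of $P$.
    \begin{itemize}
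        \item \emph{The curve $\lambda$ is not null-homotopic in $M$.}

        Then $\mathcal{A}$ is boundary-parallel, and cuts off a solid torus. Deleting this solid torus leaves a copy of $M$. The rest of $P$ is a spine of this copy, with free boundary $\lambda$. The collar between $\lambda$ and the end of $Z$ has either been deleted together with the adjacent singular points, or else it can now be collapsed away.

        \item \emph{The curves $\lambda^\pm$ bound disjoint discs $D^\pm \subset \bdry M$.}

        Then $\mathcal{A} \cup D^+ \cup D^-$ bounds a ball $Y$. Replace $P \cap Y$ with a disc bounded by $\lambda$. This gives another spine of $M$. The part $P \cap Y$ contained singular points, since otherwise it would itself have been a disc in $Z$.

        \item \emph{The curves $\lambda^\pm$ bound nested discs $D^+ \subset D^- \subset \bdry M$.}

        Attach a copy of $D^+$ to $P$ along $\lambda$. This walls off the ball that lies over $D^+$. Let $Z'$ be the component of $Z \setminus \lambda$ that meets this ball along $\lambda$. Near $\lambda$, the other side of $Z'$ is close to $\lambda^-$. That side therefore lies outside $D^+$, but on the same component of $\bdry M$. Puncturing $Z'$ here returns the ball to the collar of this same component, and gives a spine of $M$.

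        Now collapse $Z'$, which removes the new triple circle $\lambda$. Moreover, $Z'$ reaches the singular set of $P$. Otherwise $\pi$ would map the interior of $D^+$ homeomorphically onto $Z'$, and $\lambda$ would bound a disc in $Z$.
    \end{itemize}
    Since $\bdry M$ is incompressible, these cases are exhaustive, up to exchanging $\lambda^+$ and $\lambda^-$.

    All 2-components of $P$ are therefore discs, and so the singular set is connected. If it were a triple circle then we would have $\chi(M)=\chi(P)>0$, which is impossible since $\bdry M$ contains no spheres. Hence $P$ is special.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-formula}]
    The ideal triangulations in the statement are dual to the special spines that are $F$-heavy for some $F$. By Lemmas~\ref{l-crush} and~\ref{l-special}, there is such a spine with at most $\hc(M)$ true vertices. By case~(ii) of Theorem~\ref{t-inflate}, every such spine has at least $\hc(M)$ true vertices.
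\end{proof}

For a component $F$ of $\bdry M$, let
\[ \kappa(F)=\dim\ker\bigl(H_1(\bdry M \setminus F;\Q) \to H_1(M;\Q)\bigr). \]
Given an ideal triangulation of $M$, let $S_F$ be the normal surface that meets each edge with exactly one end on $F$ once, and that misses all other edges. This surface splits $M$ into two parts, $W_F \supset F$ and $W'_F \supset \bdry M \setminus F$. The part $W_F$ is a regular neighbourhood of $F$ and the truncated simplices whose ideal vertices all lie on $F$. The part $W'_F$ is described in the same way, using $\bdry M \setminus F$.

\begin{lemma} \label{l-bound}
    If $M$ is anannular, then $\hc(M) \geq \min_F \kappa(F)-\chi(M)$.
\end{lemma}

\begin{proof}
    By Theorem~\ref{t-formula}, there is an ideal triangulation with $\hc(M)$ tetrahedra in which some $F$ occupies at least two corners of every tetrahedron. Let $E$ be its number of edges. By (\ref{eq-euler}) it is enough to show that $E \geq \kappa(F)$.

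    Every triangle has an ideal vertex on $F$. Therefore $W'_F$ is obtained from a collar of $\bdry M \setminus F$ by attaching 1-handles, and so $H_1(\bdry M \setminus F)$ injects into $H_1(W'_F)$. The long exact sequence of the pair $(M,W'_F)$ then gives $\kappa(F) \leq \dim H_2(M,W'_F)$. By excision and Lefschetz duality,
    \[ H_2(M,W'_F) \cong H_2(W_F,S_F) \cong H^1(W_F,F). \]
    Up to homotopy, the pair $(W_F,F)$ has one relative 1-cell for each edge with both ends on $F$. The last group therefore has dimension at most $E$.
\end{proof}

\section{Building the counterexamples} \label{s-examples}

We now prove Theorem~\ref{t-false}. By (\ref{eq-euler}) and Lemma~\ref{l-bound}, we need an ideal triangulation with few edges for which every $\kappa(F)$ is large. We obtain one as a branched cover.

Fix $m \geq 2$. Divide each unit cube of $\R^3$ into six tetrahedra around its main diagonal in the standard way, and take the quotient by $\Z \times \Z \times m\Z$. This gives a triangulation $\tri$ of the 3-torus with $m$ vertices, $7m$ edges and $6m$ tetrahedra. Every edge has degree at least four, and every triangle has three distinct edges. The triangulation consists of $m$ horizontal slabs. In each slab, two tetrahedra have three corners at the lower vertex, two have three corners at the upper vertex, and two have two corners at each.

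Give each triangle $\tau$ a transverse orientation and an integer $a_\tau$. For each edge $e$, let $h(e)$ be the signed sum of the integers $a_\tau$ around $e$. Each $h(e)$ is a non-zero linear form in the $a_\tau$, so we can choose the $a_\tau$ with $h(e) \neq 0$ for all $e$. Let $p$ be any prime that divides none of the $h(e)$.

Take $p$ copies of each tetrahedron, indexed by $\Z/p\Z$. Glue them as in $\tri$, adding $a_\tau$ to the index when crossing $\tau$ in the positive direction. The result $\tri_p$ is a cyclic branched cover of $\tri$ that is fully ramified over every edge. It is therefore connected and orientable, with $m$ vertices, $7m$ edges and $6mp$ tetrahedra, and every edge has degree at least $4p \geq 8$.

Let $M_p$ be obtained from $\tri_p$ by truncating the vertices. The degree bound shows that each of its $m$ boundary components has negative Euler characteristic. Costantino, Frigerio, Martelli and Petronio prove that a manifold is hyperbolic if it has an ideal triangulation whose edges all have degree at least six \cite{cfmp07}. Thus $M_p$ is hyperbolic with totally geodesic boundary, and in particular it is anannular.

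\begin{proof}[Proof of Theorem~\ref{t-false}]
    The triangulation $\tri_p$ shows that $c(M_p) \leq 6mp$, and that $\chi(M_p)=7m-6mp$.

    Fix a boundary component $F$, and put $F'=\bdry M_p \setminus F$. Let $S=S_F$ and $W'=W'_F$ be defined using $\tri_p$. Since $W'$ is orientable, the kernel of $H_1(\bdry W') \to H_1(W')$ has half the dimension of $H_1(\bdry W')=H_1(F') \oplus H_1(S)$. Intersecting this kernel with $H_1(F')$ gives
    \[ \kappa(F) \geq \tfrac12\bigl(b_1(F')-b_1(S)\bigr). \]

    Let $t_i$ be the number of tetrahedra of $\tri_p$ with exactly $i$ corners on $F'$. The surface $F'$ is triangulated with $t_1+2t_2+3t_3+4t_4$ triangles and at most $14m$ vertices. Therefore
    \[ b_1(F') \geq -\chi(F') \geq \tfrac12(t_1+2t_2+3t_3+4t_4)-14m. \]
    The surface $S$ has $t_1+t_3$ triangles, $t_2$ quadrilaterals and $v \leq 7m$ vertices. It has at most $v$ components, and $\chi(S)=v-t_2-\frac12(t_1+t_3)$. Therefore
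    \[ b_1(S)=2b_0(S)-\chi(S) \leq 7m+t_2+\tfrac12(t_1+t_3). \]
    Together these give $\kappa(F) \geq \frac12(t_3+2t_4-21m)$.

    Two slabs of $\tri$ meet the vertex that corresponds to $F$, and the other $m-2$ do not. Hence $t_3=4p$ and $t_4=6(m-2)p$, and so $\kappa(F) \geq (6m-10)p-\frac{21}{2}m$ for every $F$. Lemma~\ref{l-bound} now gives
    \[ \hc(M_p) \geq (6m-10)p-\tfrac{21}{2}m+6mp-7m \geq (12m-10)p-18m. \qedhere \]
\end{proof}

For anannular manifolds the gap cannot be much larger than this. Given a special spine with $t$ true vertices, take $\Sigma$ to be the boundary of a neighbourhood of the singular set. Let $\alpha$ be cut out by the 2-components, and let $\beta$ consist of meridians of the $t+1$ edges outside a spanning tree. This diagram has $3t+3$ crossings, and so $\hc(M) \leq 3c(M)+3$. The best asymptotic ratio between the two invariants on anannular manifolds therefore lies between $2$ and $3$. We do not know its exact value.

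\end{document}
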